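\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}

\title{Selfless inclusions of the Jiang--Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every separable selfless C*-algebra contains a copy of the Jiang--Su algebra whose inclusion is selfless and admits a conditional expectation. This settles a conjecture of Kunnawalkam Elayavalli. In the tracial case the state is the given trace. In the purely infinite case it has to be chosen.
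\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\rho)$ be a C*-probability space, that is, a unital C*-algebra with a state whose GNS representation is faithful. Let $B\subseteq A$ be a unital C*-subalgebra on which $\rho$ is again GNS-faithful. Following \cite{HKPR}, the inclusion $B\subseteq(A,\rho)$ is called selfless if there are a free ultrafilter $\cU$, a C*-probability space $(C,\kappa)$ with $C\neq\C$, and a state-preserving embedding of the reduced free product
$$
(A,\rho)*(C,\kappa)\to (A^{\cU},\rho^{\cU})
$$
that fixes $A$ and maps $C$ into $B^{\cU}$. For $B=A$ this is the notion of a selfless C*-probability space from \cite{selfless}. These spaces have now been identified. By work of Robert, Gould and Ozawa, completed in \cite{robert} (see its introduction), $(A,\rho)$ is selfless exactly when $A$ is simple and either purely infinite, or infinite-dimensional with $\rho$ as its only trace and with strict comparison with respect to $\rho$.

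Selfless inclusions are a C*-algebraic counterpart of irreducible subfactors, in view of Popa's free independence theorem \cite{popa95}. An earlier theorem of Popa \cite{popa81} states that every separable $\mathrm{II}_1$ factor contains an irreducible hyperfinite subfactor. This led Kunnawalkam Elayavalli to conjecture that every selfless C*-algebra admits a selfless inclusion of the Jiang--Su algebra $\cZ$ \cite[Conjecture~0.1]{path}. A unital copy of $\cZ$ is known to exist \cite{nccw,selfless}, but classification only describes it up to approximate unitary equivalence, which gives no control of its position. For many reduced free products, $\cZ$ can be split off as a free factor \cite{HP,shl26}. Here we prove the conjecture with no structural assumption.

\begin{theorem}\label{mainthm}
Let $(A,\rho)$ be a separable selfless C*-probability space.
\begin{enumerate}[(i)]
\item If $\rho$ is a trace, then $A$ contains a unital copy of $\cZ$ such that $\cZ\subseteq(A,\rho)$ is selfless and there is a $\rho$-preserving conditional expectation $A\to\cZ$. This copy can be found inside any $A_0$ for which $A_0\subseteq(A,\rho)$ is selfless.
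\item If $\rho$ is not a trace, then there are a state $\rho'$ on $A$ and a unital copy of $\cZ$ such that $\cZ\subseteq(A,\rho')$ is selfless and there is a $\rho'$-preserving conditional expectation $A\to\cZ$.
\end{enumerate}
\end{theorem}

Both separability and the change of state in (ii) are necessary; see Proposition~\ref{prop:obstruction}. The theorem follows from a perturbation result in which $\cZ$ plays no special role. Call a state $\rho$ on $A$ \emph{$B$-central} if $\rho(ab)=\rho(ba)$ for all $a\in A$ and $b\in B$.

\begin{theorem}\label{perturbthm}
Let $A_0\subseteq(A,\rho)$ be a selfless inclusion, with $A$ separable. Let $B\subseteq A_0$ be a unital, simple, nuclear, infinite-dimensional C*-subalgebra with a unique trace $\tau$ and strict comparison with respect to $\tau$. Suppose that $\rho$ is $B$-central. Given a finite set $F\subset B$ and $\epsilon>0$, there are unitaries $v_k\in A_0$ such that the limits
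$$
\varphi(b)=\lim_k v_kbv_k^*\quad(b\in B),\qquad \rho'(a)=\lim_k\rho(v_k^*av_k)\quad(a\in A)
$$
exist and have the following properties:
\begin{enumerate}[(i)]
\item $\|\varphi(b)-b\|<\epsilon$ for $b\in F$;
\item $\varphi(B)\subseteq(A,\rho')$ is selfless;
\item there is a $\rho'$-preserving conditional expectation $A\to\varphi(B)$.
\end{enumerate}
\end{theorem}

In particular, we obtain C*-irreducible inclusions of $\cZ$ in the sense of \cite{rordam}.

\begin{corollary}\label{coro}
Let $A$ be a separable, simple, unital, infinite-dimensional C*-algebra with a unique trace and strict comparison with respect to it. Then there is a trace-preserving conditional expectation from $A$ onto a unital copy of $\cZ$ such that every C*-algebra between $\cZ$ and $A$ is simple and monotracial, and has strict comparison and stable rank one.
\end{corollary}

This applies to $C_r^*(G)$ when $G$ is a non-elementary hyperbolic group without nontrivial finite normal subgroups \cite{AGKP}, or a nontrivial countable linear group with trivial amenable radical \cite{vig}.

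\subsection{Structure of the proof}
We use the main theorem of \cite{robert} and, like that paper, control norms with creation operators. There, a semicircular element that is correct at the von Neumann algebra level is repaired by adding $r+r^*$, where $r$ is a creation operator with tracially negligible support. Norms are then controlled by writing the result as $W+W^*$, for a creation operator $W$ that lives in a larger algebra and is assembled from two pieces. The use of creation operators to prove selflessness goes back to \cite{ozawa}.

In Parts I and II we construct an operator-valued semicircular element $s$ that almost commutes in norm with a given finite subset of $B$, and whose covariance $\eta\colon A\to B$ has finite rank. On the tracial summand of $B^{**}$ the covariance comes from hyperfiniteness. On the other summand it comes from a repair term resembling the one above. The passage from $\eta$ to $s$ is a standard construction \cite{shl99}; see \cite[Section~8]{GJKPR} for related results on selfless algebras.

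Part III is the main step. Let $w$ be a Haar unitary in $C^*(s)$. We show that if $x\in B^{\cU}$ is a semicircular element free from $B$ in the C*-sense, then $wxw^*$ is free from all of $A$ in the C*-sense, whatever the position of $B$ in $A$. The creation operator proving this is the sum of a Fock space piece and an auxiliary piece. Part IV iterates these small perturbations, in the spirit of \cite{popa81}.

\subsection{Use of artificial intelligence}
The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}

We fix a free ultrafilter $\cU$ over $\N$. For separable algebras, selflessness does not depend on this choice.

\subsection{Creation operators}
We refer to \cite[Sections~4.6--4.8]{brown-ozawa} and \cite{shl99} for the following facts. Let $\rho$ be a state on a unital C*-algebra $A$, and let $I$ be a countable set. Let $\cT^I_\rho$ be the universal unital C*-algebra generated by $A$ and elements $L_i$, $i\in I$, such that
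\begin{equation}\label{toeplitz}
L_i^*aL_j=\delta_{ij}\rho(a)1,\qquad a\in A.
\end{equation}
It acts faithfully on a Fock module over $A$ with vacuum vector $\Omega$, and $L_i^*a\Omega=0$ for $a\in A$. Write $E_\Omega\colon\cT_\rho^I\to A$ for the vacuum expectation, and set $\rho_\Omega=\rho\circ E_\Omega$. Let $\sigma$ be the standard semicircle law on $[-2,2]$. If $\rho$ is GNS-faithful, then $(C^*(A,L_i+L_i^*:i\in I),\rho_\Omega)$ is the reduced free product of $(A,\rho)$ with copies of $(C([-2,2]),\sigma)$ indexed by $I$.

When $I$ is a single point we write $\cT_\rho$ for the algebra and $\ell_\rho$ for its generator, and we set
$$
s_\rho=\ell_\rho+\ell_\rho^*,\qquad \cS_\rho=C^*(A,s_\rho).
$$
The subspace $\cS_\rho\Omega$ is dense in the Fock module.

An \emph{$A$-polynomial} is a finite sum of words $a_0Xa_1\cdots Xa_n$ with $a_i\in A$. If $W$ belongs to a C*-algebra containing $A$ unitally and $W^*aW=\rho(a)1$ for all $a\in A$, then by universality
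\begin{equation}\label{upper}
\|p(W+W^*)\|\leq\|p(s_\rho)\|
\end{equation}
for every $A$-polynomial $p$. If $\rho_k\to\rho$ pointwise, we may take $W=(\ell_{\rho_k})_k\in\prod_{\cU}\cT_{\rho_k}$, and we get
\begin{equation}\label{usc}
\lim_{k\to\cU}\|p(s_{\rho_k})\|\leq\|p(s_\rho)\|.
\end{equation}

Throughout, $f\colon[-2,2]\to\mathbb T$ denotes the function $f(t)=\exp(2\pi i\,\sigma([-2,t]))$. It is a Haar unitary of $(C([-2,2]),\sigma)$. The Chebyshev polynomials $U_0=1$, $U_1=t$, $U_{k+1}=tU_k-U_{k-1}$ form an orthonormal basis of $L^2(\sigma)$. Since $f$ has mean zero, its expansion has no constant term:
$$
f=\sum_{k\geq1}\gamma_kU_k,\qquad \sum_{k\geq1}|\gamma_k|^2=1.
$$

\begin{lemma}\label{lem:chebyshev}
Let $\ell$ be an isometry, and let $T$ be an operator or a vector such that $\ell^*T=0$. Then
$$
f(\ell+\ell^*)T=\sum_{k\geq1}\gamma_k\ell^kT,
$$
with convergence in norm.
\end{lemma}

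\begin{proof}
The recursion gives $U_k(\ell+\ell^*)T=\ell^kT$. These terms are mutually orthogonal, so $\|\sum_k\alpha_k\ell^kT\|=\|\alpha\|_2\|T\|$ for scalars $\alpha_k$. Now approximate $f$ uniformly by polynomials.
\end{proof}

\subsection{Selfless inclusions and central states}
In the definition of a selfless inclusion one can always take $C=C_r^*(\mathbb F_\infty)$ with its trace; see \cite[Theorem~2.6]{selfless} and \cite{HKPR}. By functional calculus, one can therefore also take $C$ to be generated by a finite or countable free semicircular family.

The next lemma is a version of Powers' averaging argument.

\begin{lemma}\label{lem:average}
Let $(A,\rho)$ be a C*-probability space and let $u=f(s_\rho)\in\cS_\rho$.
\begin{enumerate}[(i)]
\item For $a\in A$, we have $\frac1N\sum_{n=1}^Nu^nau^{-n}\to\rho(a)1$ in norm.
\item If $\psi$ is a $C^*(s_\rho)$-central state on $\cS_\rho$ under which $s_\rho$ has distribution $\sigma$, then $\psi=\rho_\Omega$.
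\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\cS_\rho$ on the free product Hilbert space. Let $e$ be the projection onto the closed span of the vacuum and the words whose first letter comes from $A$. Then $eu^ne=0$ for $n\neq0$, so the projections $u^neu^{-n}$ are mutually orthogonal.

Let $y\in\cS_\rho$ be a reduced word that begins and ends with a letter from $\ker\rho\subset A$. Then $(1-e)y(1-e)=0$, so $y=ey+(1-e)ye$. Hence
$$
\Big\|\frac1N\sum_{n=1}^Nu^nyu^{-n}\Big\|\leq\frac{2\|y\|}{\sqrt N}.
$$
Taking $y=a-\rho(a)1$ gives (i). For $g,g'\in C^*(s_\rho)$, conjugation by $u$ fixes $g$, $g'$ and $\psi$, so the estimate gives $\psi(gyg')=0$. We also have $\rho_\Omega(gyg')=0$ by freeness. The elements $gyg'$ and $C^*(s_\rho)$ span a dense subspace of $\cS_\rho$, and (ii) follows.
\end{proof}

Every trace on a nuclear C*-algebra is amenable \cite[Chapter~6]{brown-ozawa}. Thus, if $B\subseteq A$ is a unital nuclear subalgebra with a tracial state, then $A$ has a $B$-central state.

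\begin{proposition}\label{prop:obstruction}
Let $B\subseteq(A,\rho)$ be selfless. Then $B'\cap A=\C$. If $B$ is nuclear and has a tracial state, then $\rho$ is $B$-central. Consequently, there is no selfless copy of $\cZ$ in either of the following selfless spaces:
\begin{enumerate}[(i)]
\item the tracial ultrapower of the hyperfinite $\mathrm{II}_1$ factor, with its trace;
\item a unital, simple, purely infinite C*-algebra with a pure state.
\end{enumerate}
\end{proposition}

\begin{proof}
There is a unitary $u$ in an ultrapower of $B$ that satisfies the conclusion of Lemma~\ref{lem:average}(i). It commutes with $B'\cap A$, so $B'\cap A=\C$. If $\psi$ is a $B$-central state on $A$, then the ultrapower of $\psi$ is invariant under conjugation by $u$, so $\psi=\rho$.

In (i), every separable subalgebra has a nontrivial relative commutant. In (ii), suppose that $\rho$ is $\cZ$-central, and let $\zeta$ be its GNS vector. For each unitary $b\in\cZ$, the vectors $b\zeta$ and $\zeta$ define the same pure state, so they are proportional. Then $\rho$ restricts to a character of $\cZ$, which is impossible.
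\end{proof}

\section{Part I}

From now on, $B\subseteq A_0\subseteq A$, $\rho$ and $\tau$ are as in Theorem~\ref{perturbthm}. Since $\rho$ is $B$-central, $\rho|_B=\tau$. Since $(A,\rho)$ is selfless, $A$ is simple, and so every state on $A$ is GNS-faithful.

For $\xi=\sum_jg_j\otimes h_j\in B\odot B$, set $\xi^*=\sum_jh_j^*\otimes g_j^*$ and define a cp map $\eta_\xi\colon A\to B$ by
$$
\eta_\xi(a)=\sum_{j,k}\rho(g_j^*ag_k)\,h_j^*h_k.
$$
We call a map $A\to B$ \emph{Gaussian} if it is a finite sum of maps of the form $\eta_\xi+\eta_{\xi^*}$. Centrality of $\rho$ gives
$$
\tau(\eta_\xi(a))=\sum_{j,k}\rho(ag_kg_j^*)\tau(h_kh_j^*)=\rho(a\,\eta_{\xi^*}(1)).
$$
Therefore, a unital Gaussian map $\eta$ satisfies
\begin{equation}\label{preserving}
\tau\circ\eta^k=\rho,\qquad k\geq1.
\end{equation}

\begin{lemma}\label{lem:gaussian}
For every finite set $F\subset B$ and $\epsilon>0$ there is a unital Gaussian map $\eta$ such that $\|\eta(b)-b\|<\epsilon$ for $b\in F$.
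\end{lemma}

\begin{proof}
Let $\cK$ be the convex cone of the restrictions to $B$ of Gaussian maps. Let $\overline\cK$ be its closure, in the point-weak* topology, among the linear maps $B\to B^{**}$. This is again a convex cone.

Extend $\tau$ normally to $B^{**}$. The formula for $\eta_\xi|_B$ then makes sense for $\xi\in B^{**}\odot B^{**}$. For such $\xi$ we still have $\eta_\xi+\eta_{\xi^*}\in\overline\cK$, by Kaplansky's density theorem. Let $z\in B^{**}$ be the central support of $\tau$. We show that the maps $b\mapsto zb$ and $b\mapsto(1-z)b$ both belong to $\overline\cK$.

\emph{The tracial summand.} By \cite{connes}, $zB^{**}$ is the hyperfinite $\mathrm{II}_1$ factor. Let $(e_{ij})$ be matrix units for a unital copy of $M_n$ in $zB^{**}$, and set $\xi=2^{-1/2}\sum_{i,j}e_{ij}\otimes e_{ji}$. Then $\xi^*=\xi$ and
$$
(\eta_\xi+\eta_{\xi^*})(b)=n\sum_{i,j}\tau(be_{ji})e_{ij}.
$$
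This is the trace-preserving conditional expectation of $zb$ onto $M_n$. It converges weak* to $zb$ along an increasing sequence of matrix algebras that generates $zB^{**}$.

\emph{The repair term.} Since $B$ is nuclear, $b\mapsto(1-z)b$ is a point-norm limit of compositions of cp maps
$$
B\xrightarrow{\ \alpha\ }M_n\xrightarrow{\ \beta\ }(1-z)B^{**}.
$$
The GNS representation of $\tau$ is faithful. So every positive functional on $M_n(B)$ is a weak* limit of sums of vector functionals on $L^2(B,\tau)^n$. In terms of $\alpha$, this says that $\alpha$ is a pointwise limit of finite sums of maps $b\mapsto[\tau(g_j^*bg_k)]_{j,k}$ with $g_j\in B$. Taking a square root of the Choi matrix of $\beta$, we see that $\beta$ is a finite sum of maps $[\lambda_{jk}]\mapsto\sum_{j,k}\lambda_{jk}h_j^*h_k$ with $h_j\in(1-z)B^{**}$.

Thus $b\mapsto(1-z)b$ is a pointwise limit of finite sums of maps $\eta_\xi$ with $\xi\in B\odot(1-z)B^{**}$. For such $\xi$ we have $\eta_{\xi^*}=0$, because $\tau(1-z)=0$. Hence $\eta_\xi\in\overline\cK$.

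Adding the two maps, we get $\mathrm{id}_B\in\overline\cK$. By the Hahn--Banach theorem, $\mathrm{id}_B$ lies in the point-norm closure of $\cK$. Given $\delta>0$, choose a Gaussian map $\eta_0$ that is within $\delta$ of the identity on $F\cup\{1\}$. Set $d=1-(1+\delta)^{-1}\eta_0(1)$. Then $0\leq d\leq2\delta$ and $\tau(d)>0$. The map
$$
\eta(a)=\frac{\eta_0(a)}{1+\delta}+\frac{\rho(d^{1/2}ad^{1/2})}{\tau(d)}\,d
$$
is unital. It is Gaussian, since the last term is $\eta_\xi+\eta_{\xi^*}$ for $\xi=(2\tau(d))^{-1/2}d^{1/2}\otimes d^{1/2}$. That term has norm at most $2\delta$ as a map, so $\eta$ is as required if $\delta$ is small enough.
\end{proof}

\section{Part II}

Set $\cT=\cT_\rho^{\N}$ and
$$
c_i=L_{2i-1}+L_{2i}^*,\qquad \cS=C^*(A,c_1,c_2,\ldots)\subseteq\cT.
$$
The operators $(L_{2i-1}+L_{2i})/\sqrt2$ and $-\sqrt{-1}\,(L_{2i-1}-L_{2i})/\sqrt2$ again satisfy \eqref{toeplitz}. Their real parts are proportional to the real and imaginary parts of $c_i$. So $\cS$ is the reduced free product of $A$ with the C*-algebra of a free semicircular family. Since $A_0\subseteq(A,\rho)$ is selfless, there is a state-preserving embedding
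$$
\iota\colon(\cS,\rho_\Omega)\to(A^{\cU},\rho^{\cU})
$$
that fixes $A$ and maps every $c_i$ into $A_0^{\cU}$.

Let $\eta=\sum_i(\eta_{\xi_i}+\eta_{\xi_i^*})$ be a unital Gaussian map, with $\xi_i=\sum_jg_{ij}\otimes h_{ij}$. Define
$$
\ell=\sum_{i,j}\big(g_{ij}L_{2i-1}h_{ij}+h_{ij}^*L_{2i}g_{ij}^*\big)\in\cT.
$$
By \eqref{toeplitz},
\begin{equation}\label{covariance}
\ell^*a\ell=\eta(a),\qquad a\in A.
\end{equation}
In particular, $\ell$ is an isometry. Moreover,
$$
\ell+\ell^*=\sum_{i,j}\big(g_{ij}c_ih_{ij}+h_{ij}^*c_i^*g_{ij}^*\big)\in C^*(B,c_1,c_2,\ldots).
$$
We attach to $\eta$ the unitary $w\in\cS$ and the ucp map $\bar\eta\colon A\to B$ given by
$$
w=f(\ell+\ell^*),\qquad \bar\eta=\sum_{k\geq1}|\gamma_k|^2\eta^k.
$$
Then $\iota(w)\in A_0^{\cU}$, and $\tau\circ\bar\eta=\rho$ by \eqref{preserving}.

\begin{lemma}\label{lem:commute}
For every finite set $F\subset B$ and $\epsilon>0$ there is a unital Gaussian map $\eta$ such that
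$$
\|[w,b]\|<\epsilon\quad\text{and}\quad\|\bar\eta(b)-b\|<\epsilon,\qquad b\in F.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gaussian}, we can let $\eta$ run through a sequence whose restrictions to $B$ converge pointwise to the identity. For $b\in B$, \eqref{covariance} gives
$$
(b\ell-\ell b)^*(b\ell-\ell b)=\eta(b^*b)-\eta(b)^*b-b^*\eta(b)+b^*b\to0.
$$
Applying this to $b$ and $b^*$, we get $\|[\ell+\ell^*,b]\|\to0$. Approximating $f$ by polynomials, we get $\|[w,b]\|\to0$. Finally,
$$
\|\bar\eta(b)-b\|\leq\sum_{k\geq1}|\gamma_k|^2\min\{2\|b\|,\,k\|\eta(b)-b\|\}\to0.\qedhere
$$
\end{proof}

The next lemma will produce the conditional expectation.

\begin{lemma}\label{lem:weak}
Let $\eta$ and $\theta$ be unital Gaussian maps, and let $w$ be attached to $\eta$. Let $(y_m)_m$ be a sequence of unitaries in $A_0$ that represents $\iota(w)$. Then, in norm,
$$
\lim_{m\to\cU}\bar\theta(y_m^*ay_m)=\bar\theta(\bar\eta(a)),\qquad a\in A.
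$$
\end{lemma}

\begin{proof}
Let $\zeta$ be the GNS vector of $(\cT,\rho_\Omega)$. Then $\ell^*a\zeta=0$ for all $a\in A$. By Lemma~\ref{lem:chebyshev}, $wb\zeta=\sum_k\gamma_k\ell^kb\zeta$ for $b\in B$. By \eqref{covariance}, for $b,b'\in B$ and $k,l\geq1$ we have
$$
\rho_\Omega(b^*\ell^{*k}a\ell^lb')=\delta_{kl}\,\rho(b^*\eta^k(a)b').
$$
Therefore,
$$
\lim_{m\to\cU}\rho(b^*y_m^*ay_mb')=\rho_\Omega(b^*w^*awb')=\rho(b^*\bar\eta(a)b').
$$
The map $\theta$ is a finite sum of functionals $\rho(b^*\,\cdot\,b')$ multiplied by fixed elements of $B$. Hence $\theta(y_m^*ay_m)\to\theta(\bar\eta(a))$ in norm along $\cU$. It remains to apply the contraction $\sum_k|\gamma_k|^2\theta^{k-1}$.
\end{proof}

\section{Part III}

Fix a unital Gaussian map $\eta$, with $\ell$ and $w$ as in Part II. We write $\cT_\tau$, $\ell_\tau$, $s_\tau$ and $\cS_\tau$ for the objects of Section~2 built from $(B,\tau)$.

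By Robert's theorem \cite[Theorem~1.1]{robert}, $(B,\tau)$ is selfless. So there is a trace-preserving embedding $\cS_\tau\to B^{\cU}$ that fixes $B$. Let $x$ be the image of $s_\tau$, and identify $\cS_\tau$ with
$$
D=C^*(B,x)\subseteq B^{\cU}\subseteq\cT^{\cU}.
$$
The algebra $D$ is simple \cite[Theorem~2]{dykema}. Let $E\colon D\to B$ be the vacuum expectation, which preserves the traces.

Let $y=(y_n)_n\in D$. For $b,b'\in B$ we have $\lim_{n\to\cU}\tau(b^*y_nb')=\tau(b^*E(y)b')$. Since $\eta$ is Gaussian, it follows that $\eta(y_n)\to\eta(E(y))$ in norm along $\cU$. Thus, in $\cT^{\cU}$,
\begin{equation}\label{induced}
\ell^*y\ell=\eta(E(y))=\ell^*E(y)\ell,\qquad y\in D.
\end{equation}

We have no information on the position of $x$ relative to $A$. The next lemma splits $x$ using only its position relative to $B$ and $\ell$.

\begin{lemma}\label{lem:T}
There are a C*-algebra containing $C^*(A,x,\ell)\subseteq\cT^{\cU}$ unitally, and an element $T$ in it, such that
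$$
T+T^*=x,\qquad T^*bT=\tau(b)1,\qquad T^*b\ell=0,\qquad b\in B.
$$
\end{lemma}

\begin{proof}
Represent $C^*(A,x,\ell)$ faithfully and unitally on a separable Hilbert space $H$. Set
$$
H_B=\overline{\operatorname{span}}\,B\ell H,\qquad H_D=\overline{\operatorname{span}}\,D\ell H,\qquad K=H\ominus H_D.
$$
Then $H_B$ is $B$-invariant, and $H_D$ and $K$ are $D$-invariant. We construct $T$ separately on $H_D$ and on $K$.

Let $\cF$ be the Fock module of $\cT_\tau$. By \eqref{induced}, for $y,y'\in D$ and $\zeta,\zeta'\in H$,
$$
\langle y\ell\zeta,\,y'\ell\zeta'\rangle=\langle\ell\zeta,\,E(y^*y')\ell\zeta'\rangle.
$$
Since $D\Omega$ is dense in $\cF$, it follows that
$$
y\Omega\otimes\ell\zeta\mapsto y\ell\zeta
$$
defines a unitary $\cF\otimes_BH_B\to H_D$. This unitary intertwines the actions of $D$ and maps $\Omega\otimes H_B$ onto $H_B$. Let $T_0$ be the operator on $H_D$ that corresponds to $\ell_\tau\otimes1$. Then, on $H_D$,
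$$
T_0+T_0^*=x,\qquad T_0^*bT_0=\tau(b)1\quad(b\in B),\qquad T_0^*H_B=0.
$$

Suppose that $K\neq0$. Let $\pi$ be a unital representation of $\cT_\tau$ on a nonzero separable Hilbert space. Since $D$ is simple, unital and infinite-dimensional, both $\pi|_D$ and the representation of $D$ on $K$ are faithful, and their ranges contain no nonzero compact operators. By Voiculescu's theorem \cite[Section~1.7]{brown-ozawa}, there are unitaries $V_n$ such that $V_n\pi(y)V_n^*\to y|_K$ in norm for all $y\in D$. The isometries $R_n=V_n\pi(\ell_\tau)V_n^*$ then satisfy, on $K$ and in norm,
$$
R_n+R_n^*\to x,\qquad R_n^*bR_n\to\tau(b)1\quad(b\in B).
$$
If $K=0$, set $R_n=0$.

Let $T$ be the class of $(T_0\oplus R_n)_n$ in $\ell^\infty(\N,B(H))/c_0(\N,B(H))$. The first two identities hold because $D$ preserves the decomposition $H=H_D\oplus K$. The third holds because $b\ell H\subseteq H_B$.
\end{proof}

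\begin{lemma}\label{lem:W}
The element $W=wTw^*$ satisfies $W+W^*=wxw^*$ and
$$
W^*aW=\rho(a)1,\qquad a\in A.
$$
\end{lemma}

\begin{proof}
The first identity is clear. Since $\ell^*T=0$, Lemma~\ref{lem:chebyshev} gives
$$
wT=\sum_{k\geq1}\gamma_k\ell^kT.
$$
Let $a\in A$ and $1\leq k\leq l$. By \eqref{covariance},
$$
T^*\ell^{*k}a\ell^lT=T^*\eta^k(a)\ell^{l-k}T,
$$
and $\eta^k(a)$ belongs to $B$ because $k\geq1$. If $k<l$, this expression vanishes, since $T^*B\ell=0$. If $k=l$, it equals $\tau(\eta^k(a))1=\rho(a)1$, by \eqref{preserving}. The terms with $k>l$ vanish by taking adjoints. Hence
$$
T^*w^*awT=\sum_{k\geq1}|\gamma_k|^2\rho(a)1=\rho(a)1.
$$
Conjugating by $w$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:step}
Let $v\in A$ be a unitary and set $\rho_v=\rho(v^*\,\cdot\,v)$. Let $p_1,\ldots,p_k$ be $A$-polynomials. Then there is a selfadjoint $b\in B$ with $\|b\|\leq2$ such that, for $i=1,\ldots,k$,
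$$
\|p_i(vwbw^*v^*)\|_{\cS}<\|p_i(s_{\rho_v})\|+\frac1k,\qquad \Big|\tau(b^i)-\int t^i\,d\sigma\Big|<\frac1k.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:W}, $(vWv^*)^*a(vWv^*)=\rho_v(a)1$ for $a\in A$. So \eqref{upper} gives
$$
\|p_i(vwxw^*v^*)\|_{\cT^{\cU}}\leq\|p_i(s_{\rho_v})\|.
$$
Also, $x$ has distribution $\sigma$ under $\tau^{\cU}$. Represent $x$ by a sequence of selfadjoint elements of $B$ of norm at most $2$. Then $\cU$-almost every term of this sequence is a valid choice of $b$.
\end{proof}

\section{Part IV}

\begin{proof}[Proof of Theorem~\ref{perturbthm}]
We may assume that $\epsilon<1$. Choose dense sequences $(a_i)$ in $A$ and $(b_i)$ in $B$. Enumerate as $(p_i)$ the $A$-polynomials with coefficients among the $a_j$.

We choose unital Gaussian maps $\eta_k$, with attached unitaries $w_k$, selfadjoint elements $x_k\in B$ of norm at most $2$, and unitaries $u_k\in A_0$. With $v_0=1$ and $v_k=v_{k-1}u_k$, we write
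$$
\varphi_k(b)=v_kbv_k^*,\qquad \Psi_k(a)=\bar\eta_k(v_{k-1}^*av_{k-1}),\qquad \rho_k(a)=\rho(v_{k-1}^*av_{k-1}).
$$
Thus $\Psi_k\colon A\to B$ is ucp and $\rho_k=\tau\circ\Psi_k$. Set $F_1=F$ and, for $k\geq2$,
$$
F_k=F\cup\{b_i,\ x_i,\ \Psi_{k-1}(a_i):i<k\}.
$$
We arrange that the following hold for every $k\geq1$:
\begin{enumerate}[(a)]
\item $\|[w_k,b]\|<2^{-k}\epsilon$ and $\|\bar\eta_k(b)-b\|<2^{-k}\epsilon$ for $b\in F_k$;
\item $\|[u_k,b]\|<2^{-k}\epsilon$ for $b\in F_k$;
\item $\|p_i(\varphi_k(x_k))\|<\|p_i(s_{\rho_k})\|+1/k$ and $|\tau(x_k^i)-\int t^i\,d\sigma|<1/k$ for $i\leq k$;
\item $\|\Psi_{k+1}(a_i)-\Psi_k(a_i)\|<2^{-k}$ for $i\leq k$.
\end{enumerate}

The order of the choices matters: $\eta_{k+1}$ is chosen before $u_k$. Start by choosing $\eta_1$ with (a), using Lemma~\ref{lem:commute}. Suppose that $\eta_1,\ldots,\eta_k$, $x_1,\ldots,x_{k-1}$ and $u_1,\ldots,u_{k-1}$ have been chosen. Then $\Psi_k$ and $\rho_k$ are defined. Let $x_k$ be given by Proposition~\ref{prop:step} for $\eta_k$, $v_{k-1}$ and $p_1,\ldots,p_k$. This determines $F_{k+1}$, and we choose $\eta_{k+1}$ with (a) by Lemma~\ref{lem:commute}.

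Finally, represent $\iota(w_k)$ by a sequence $(y_m)_m$ of unitaries in $A_0$. Since $\iota$ is contractive and fixes $A$, conditions (b) and (c) hold with $u_k=y_m$ for $\cU$-almost every $m$. By Lemma~\ref{lem:weak},
$$
\lim_{m\to\cU}\bar\eta_{k+1}(y_m^*v_{k-1}^*a_iv_{k-1}y_m)=\bar\eta_{k+1}(\Psi_k(a_i)).
$$
For $i\leq k$, the right-hand side is within $2^{-k-1}$ of $\Psi_k(a_i)$, by (a). So (d) also holds with $u_k=y_m$ for $\cU$-almost every $m$. This completes the construction.

By (b), the maps $\varphi_k$ converge pointwise to a unital embedding $\varphi\colon B\to A_0$ that satisfies (i), and
\begin{equation}\label{close}
\|\varphi(x_k)-\varphi_k(x_k)\|\leq2^{-k}.
\end{equation}
By (d), the maps $\Psi_k$ converge pointwise to a ucp map $\Psi\colon A\to B$. Hence $\rho_k$ converges pointwise to $\rho'=\tau\circ\Psi$. By (a), for $b\in B$,
$$
\Psi(\varphi(b))=\lim_k\Psi_k(\varphi_{k-1}(b))=\lim_k\bar\eta_k(b)=b.
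$$
Thus $\varphi\circ\Psi$ is a $\rho'$-preserving conditional expectation onto $\varphi(B)$, which proves (iii). It also follows that $\rho'\circ\varphi=\tau$ and that $\rho'$ is $\varphi(B)$-central.

To prove (ii), let $y=(\varphi(x_k))_k\in\varphi(B)^{\cU}$. By \eqref{close}, (c) and \eqref{usc},
$$
\|p_i(y)\|\leq\lim_{k\to\cU}\|p_i(s_{\rho_k})\|\leq\|p_i(s_{\rho'})\|
$$
for all $i$. By density, $\|p(y)\|\leq\|p(s_{\rho'})\|$ for every $A$-polynomial $p$. So there is a $*$-homomorphism
$$
j\colon\cS_{\rho'}\to A^{\cU}
$$
that fixes $A$ and sends $s_{\rho'}$ to $y$. The state $(\rho')^{\cU}$ is $\varphi(B)^{\cU}$-central, and $y$ has distribution $\sigma$ under it by (c). Lemma~\ref{lem:average}(ii) gives $(\rho')^{\cU}\circ j=\rho'_\Omega$. Since $\rho'_\Omega$ is GNS-faithful on $\cS_{\rho'}$, the map $j$ is injective. As $\cS_{\rho'}=(A,\rho')*(C([-2,2]),\sigma)$, the inclusion $\varphi(B)\subseteq(A,\rho')$ is selfless.
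\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The algebra $\cZ$ is simple, nuclear and infinite-dimensional, with a unique trace and strict comparison \cite{jiang-su,rordam04}. So it is an admissible choice of $B$ in Theorem~\ref{perturbthm}.

(i) Let $A_0\subseteq(A,\rho)$ be selfless; $A_0=A$ is allowed. Then $(A_0,\rho|_{A_0})$ is selfless and tracial. By \cite[Theorem~3.1]{selfless} and \cite[Proposition~6.3.1]{nccw}, $A_0$ contains a unital copy of $\cZ$. The trace $\rho$ is $\cZ$-central, so Theorem~\ref{perturbthm} applies. Here $\rho'=\rho$, because $\rho$ is invariant under inner automorphisms.

(ii) In this case $A$ is simple and purely infinite. It contains $\mathcal O_\infty\cong\mathcal O_\infty\otimes\cZ$ unitally, and hence a unital copy of $\cZ$. Choose a $\cZ$-central state $\psi$ on $A$, as in Section~2.2. Every state on a unital, simple, purely infinite C*-algebra is selfless \cite{ozawa}. So Theorem~\ref{perturbthm} applies to $(A,\psi)$, with $A_0=A$ and $B=\cZ$.
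\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Let $\rho$ be the trace of $A$. By \cite[Theorem~1.1]{robert}, $(A,\rho)$ is selfless. Take $\cZ\subseteq A$ as in Theorem~\ref{mainthm}(i), and let $j\colon\cS_\rho\to A^{\cU}$ be a trace-preserving embedding that fixes $A$ with $j(s_\rho)\in\cZ^{\cU}$.

Let $\cZ\subseteq A_1\subseteq A$. Since $\rho$ is faithful, $C^*(A_1,s_\rho)$ is the reduced free product of $A_1$ and $C([-2,2])$, and $j$ maps it into $A_1^{\cU}$. So $(A_1,\rho|_{A_1})$ is selfless. The listed properties now follow from \cite[Theorem~3.1]{selfless}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli, and G. Patchell, \emph{Strict comparison in reduced group C*-algebras}, Invent. Math. \textbf{242} (2025), 639--657.

\bibitem{brown-ozawa} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Grad. Stud. Math., vol. 88, Amer. Math. Soc., 2008.

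\bibitem{connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{dykema} K. J. Dykema, \emph{Simplicity and the stable rank of some free product C*-algebras}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1--40.

\bibitem{GJKPR} D. Gao, M. Junge, S. Kunnawalkam Elayavalli, G. Patchell, and L. Robert, \emph{Selfless C*-correspondences, operator valued C*-probability spaces and completely positive maps}, arXiv:2607.20361.

\bibitem{HKPR} B. Hayes, S. Kunnawalkam Elayavalli, G. Patchell, and L. Robert, \emph{Selfless inclusions of C*-algebras}, preprint, 2025.

\bibitem{HP} I. Hirshberg and N. C. Phillips, \emph{An isomorphism theorem for infinite reduced free products}, arXiv:2602.10220.

\bibitem{jiang-su} X. Jiang and H. Su, \emph{On a simple unital projectionless C*-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{path} S. Kunnawalkam Elayavalli, \emph{On a selfless path}, arXiv:2611.39904.

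\bibitem{ozawa} N. Ozawa, \emph{Proximality and selflessness for group C*-algebras}, arXiv:2508.07938.

\bibitem{popa81} S. Popa, \emph{On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors}, Invent. Math. \textbf{65} (1981), 269--281.

\bibitem{popa95} S. Popa, \emph{Free-independent sequences in type $\mathrm{II}_1$ factors and related von Neumann algebras}, Ast\'erisque \textbf{232} (1995), 187--202.

\bibitem{nccw} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem{selfless} L. Robert, \emph{Selfless C*-algebras}, Adv. Math. \textbf{478} (2025), 110409.

\bibitem{robert} L. Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem{rordam04} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing C*-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

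\bibitem{rordam} M. R{\o}rdam, \emph{Irreducible inclusions of simple C*-algebras}, Enseign. Math. \textbf{69} (2023), 275--314.

\bibitem{shl99} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem{shl26} D. Shlyakhtenko, \emph{On the isomorphism of semicircular algebras: free complementation in free group factors}, arXiv:2610.19590.

\bibitem{vig} I. Vigdorovich, \emph{Selfless reduced C*-algebras of linear groups}, arXiv:2602.10616.

\end{thebibliography}

\end{document}
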